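\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\gr{\operatorname{gr}}
\def\rank{\operatorname{rank}}
\def\hom{\operatorname{hom}}
\def\PP{{\mathbb P}}
\def\NP{{\operatorname{N\PP}}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\fv{{\mathfrak v}}
\def\cR{{\mathcal R}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\newcommand{\Kx}{k[X]}

\begin{document}

\title{Leading ideals that preserve depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

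\begin{abstract}
Kemper, Trung and Van Anh showed that passing to a leading ideal cannot decrease the dimension of the locus where one of eight standard properties fails. For the Cohen-Macaulay property and Serre's conditions $S_r$, $r\ge 2$, we turn their inequality into an exact formula: with one explicit exception, equality holds for a suitable choice of generators and of a monomial order. Moreover, every finitely generated algebra over a field has a Gr\"obner degeneration to a quadratic monomial ideal along which all deficiency modules vary flatly. For the other six properties, equality cannot be reached in general.
\end{abstract}

\maketitle

\section*{Introduction}

A monomial preorder $<$ on a polynomial ring $\Kx$ over a field $k$ is a lexicographic product of weight orders. It assigns to every polynomial $f$ a leading part $L_<(f)$, and it is a monomial order if it has no ties. Let $\Kx_<$ be the localization of $\Kx$ at $S_<=\{u\mid L_<(u)=1\}$. A monomial order is global if all variables are larger than $1$, in which case $\Kx_<=\Kx$, and local if all are smaller. By a {\em presentation} of a $k$-algebra $R$ we mean an isomorphism $R\cong\Kx_</I$. Every presentation degenerates $R$ to $\Kx/L_<(I)$, where $L_<(I)$ is the leading ideal.

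For a property $\PP$ of local rings, let $\Spec_\NP(R)$ be the set of primes at which $\PP$ fails. Kemper, Trung and Van Anh \cite[Theorem 4.2]{KTV} proved that
\begin{equation}\tag{$*$}
\dim\Spec_\NP\big(\Kx_</I\big)\le\dim\Spec_\NP\big(\Kx/L_<(I)\big)
\end{equation}
for the properties that they call open and faithful. Their list consists of regular, complete intersection, Gorenstein, Cohen-Macaulay, $S_r$, normal, integral and reduced. The left side of $(*)$ depends only on the ring, but the right side depends on the presentation. In this paper we determine how small the right side can be made for the Cohen-Macaulay property and for Serre's conditions.

The known equalities of this kind concern special ideals or coarser invariants. For a homogeneous ideal, the reverse lexicographic order in generic coordinates preserves the depth \cite{BS}. In characteristic zero, it preserves the Hilbert functions of local cohomology only for sequentially Cohen-Macaulay rings \cite{HS}. The closest result to ours is due to Conca and Varbaro \cite{CV}. They showed that a {\em square-free} leading ideal of a homogeneous ideal preserves these Hilbert functions, and hence Serre's conditions. Degenerations with this behavior are now called fiber-full \cite{Ci,Yu}. However, few rings have a square-free leading ideal. They must be reduced, and there are much stronger obstructions \cite{KV,Ra}.

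We shall see that no hypothesis on the singularities is needed if one may choose the generators. Let $R$ be a finitely generated $k$-algebra, or the localization of one at a maximal ideal. Let $\PP$ be the Cohen-Macaulay property or $S_r$ with $r\ge2$. Then
$$\dim\Spec_\NP(R)=\min\,\dim\Spec_\NP\big(\Kx/L_<(I)\big),$$
where the minimum is over all presentations of $R$ with a monomial order. One presentation attains the minimum for all these $\PP$. We only have to exclude the case that $R$ has $\PP$ everywhere and has connected components of different dimensions. There the minimum over global orders is $0$. For equidimensional $R$ the formula also holds for $S_1$. We leave $S_1$ open for the other rings.

The formula comes from a finer result. Every finitely generated algebra can be written as $\Kx/I$ in such a way that, for a positive weight $w$, the ideal $L_{<_w}(I)$ is generated by quadratic monomials and all modules
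$$\Ext^i_{k[X,t]}\big(k[X,t]/I^{\hom},k[X,t]\big)$$
are flat over $k[t]$. Here $I^{\hom}$ is the homogenization with respect to $w$. This is the flatness that Conca and Varbaro derive from square-freeness. In particular, in a suitable embedding every affine domain has a monomial leading ideal without embedded primes, and every normal one has such a leading ideal satisfying $S_2$.

We also show that the natural stronger statements are false. The formula fails for each of the other six properties in the list. One cannot require homogeneous generators for graded rings, nor local orders for local rings. What remains true for all open and faithful properties is a sharper form of $(*)$, which is optimal for each given leading ideal.

The method is as follows. Over a suitable Noether normalization $P$, an algebra is built from a large free module and comparatively few Koszul syzygy modules. We degenerate $P$ to the Stanley-Reisner ring of a triangulated simplex. With the help of the free summands, each syzygy module then degenerates to a sum of Stanley-Reisner rings of subcomplexes, one of which carries its local cohomology.

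Section 1 collects facts on filtrations. Section 2 treats the Koszul syzygies, and Section 3 reduces general modules to them. The two results above are proved in Section 4. Section 5 contains the counterexamples and the sharper form of $(*)$. For background on local duality and Stanley-Reisner rings, see \cite{BH}.

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Filtrations and deficiency modules}

An {\em affine algebra} is a nonzero finitely generated $k$-algebra. A {\em complete algebra} is a local $k$-algebra which is finite over a power series ring over $k$. The empty set and the zero module have dimension $-1$.

Let $A$ be finite over a polynomial or power series ring $S$ in $n$ variables. The {\em deficiency modules} of a finite $A$-module $M$ are
$$K^i(M):=\Ext_S^{n-i}(M,S).$$
By duality they do not depend on $S$, and $\dim K^i(M)\le i$. We recall how they describe the loci in question.

\begin{Lemma}\label{loci}
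Let $A$ be an equidimensional affine or complete algebra of dimension $d$. Its non-Cohen-Macaulay locus is the union of the sets $\Supp K^i(A)$, $i<d$. Its non-$S_r$ locus is the union, over $i<d$, of those irreducible components of $\Supp K^i(A)$ whose dimension exceeds $i-r$.
\end{Lemma}

\begin{proof}
For a prime $\pp$ we have $\dim A_\pp=d-\dim A/\pp$ and, by local duality,
$$\depth A_\pp=\min\{i\mid K^i(A)_\pp\ne0\}-\dim A/\pp.$$
This gives the first claim. It also shows that $\depth A_\pp<\min\{r,\dim A_\pp\}$ if and only if $\pp\in\Supp K^i(A)$ for some $i<d$ with $\dim A/\pp>i-r$.
\end{proof}

A {\em filtration} of a ring or module $M$ is an increasing exhaustive family of subspaces $M_{\le n}$, $n\in\ZZ$, compatible with products. Its Rees module is $\cR(M)=\bigoplus M_{\le n}t^n$, and $\gr M=\cR(M)/t\cR(M)$. We always require that the Rees algebra of a ring is noetherian and that Rees modules are finite over it.

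For instance, a weight $w$ filters $A=\Kx/I$ by the images $A^w_{\le n}$ of the polynomials of $w$-degree at most $n$. Then $\cR(A)=k[X,t]/I^{\hom}$ and $\gr A=\Kx/L_{<_w}(I)$.

Let $M$ be a filtered module over a ring whose Rees algebra is affine. Multiplication by $t$ yields exact sequences
\begin{equation}\label{base}
0\to K^{i+1}(\cR(M))/tK^{i+1}(\cR(M))\to K^i(\gr M)\to(0:_{K^i(\cR(M))}t)\to0,
\end{equation}
and we have $K^{i+1}(\cR(M))[t^{-1}]\cong K^i(M)[t,t^{-1}]$. We call the filtration {\em fiber-full} if $t$ is a non-zerodivisor on all $K^i(\cR(M))$. As these modules are graded, this means that they are flat over $k[t]$. The following test is essentially known, see \cite{Sb,Yu}.

\begin{Lemma}\label{test}
Let $P$ be a $d$-dimensional graded quotient of a positively graded polynomial ring, filtered by a positive weight. Let $M$ be a graded $P$-module filtered by graded subspaces. Then
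$$\dim_kH^i_\mm(M)_u\le\dim_kH^i_\mm(\gr M)_u$$
for all $i,u$. If equality holds for all $u$ and all $i<d$, the filtration is fiber-full.
\end{Lemma}

\begin{proof}
Extend the grading to $\cR(M)$, with $t$ in degree zero. With the usual normalization of shifts, $K^{i+1}(\cR(M))_{-u}$ is a finite $k[t]$-module of rank $\dim_kH^i_\mm(M)_u$. By \eqref{base}, its reduction modulo $t$ has dimension at most $\dim_kH^i_\mm(\gr M)_u$. This proves the inequality, and equality excludes $t$-torsion. So it remains to consider $K^i(\cR(M))$ for $i>d$. This module has no $t$-torsion by \eqref{base}, since $K^i(\gr M)=0$.
\end{proof}

Filtrations can be glued along extensions. We write $B\ltimes N$ for the ring $B\oplus N$ with $N^2=0$.

\begin{Lemma}\label{glue}
Let $P$ be a filtered ring and $0\to M'\to M\to M''\to0$ an exact sequence of $P$-modules, where $M'$ and $M''$ are filtered. For all $D\gg0$, there is a filtration of $M$ with the following properties.
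\begin{enumerate}
\item[(a)] $\gr M\cong\gr M'\oplus\gr M''(-D)$.
\item[(b)] If $M'$ and $M''$ are fiber-full and all maps $K^i(M)\to K^i(M')$ are surjective, then $M$ is fiber-full.
\item[(c)] If $M'=P$ and $M$ is an extension ring of $P$, then $M$ is a filtered ring and $\gr M\cong\gr P\ltimes\gr M''(-D)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cN\subseteq M[t,t^{-1}]$ be a finite graded $\cR(P)$-submodule with image $\cR(M'')$. The module $\cN'=\cN\cap M'[t,t^{-1}]$ is finite, so $t^D\cN'\subseteq t\cR(M')$ for $D\gg0$. Then $\cM:=\cR(M')+t^D\cN$ is the Rees module of a filtration of $M$, and
$$0\to\cR(M')\to\cM\to t^D\cR(M'')\to0$$
is exact. It stays exact modulo $t$. The map $t^D:\cN\to\cM/t\cM$ kills $\cN'+t\cN$, so it splits the reduced sequence. This proves (a).

In (b), the connecting maps $K^{i+1}(\cR(M'))\to K^i(\cR(M''))$ vanish after inverting $t$. Their targets have no $t$-torsion, so they are zero. Hence $K^i(\cM)$ is an extension of two modules without $t$-torsion.

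In (c), we have $t^m\cN^2\subseteq\cR(P)+\cN$ for some $m\ge0$. For $D>m$ this gives $(t^D\cN)^2\subseteq t\cM$, which proves both claims.
\end{proof}

We say that a filtration of a ring $P$ is {\em monomial} if $\gr P=k[Y]/H$, where the variables are homogeneous and $H$ is a monomial ideal. A filtration of a $P$-module $M$ is then {\em monomial} if $\gr M$ is a direct sum of shifts of modules $\gr P/J_l$, where each $J_l$ is generated by variables. In this case
\begin{equation}\label{shape}
\gr P\ltimes\gr M=k[Y,Z]\big/\big(H+(Z)^2+\textstyle\sum_lz_lJ_l\big).
\end{equation}

\begin{Lemma}\label{present}
Let $A$ be an affine algebra.
\begin{enumerate}
\item[(a)] Suppose that $A$ has a monomial filtration with $A_{\le-1}=0$ and $\gr A=\Kx/H$, where the variables have positive degrees $w_i$. Then $A\cong\Kx/I$, the filtration is given by $w$, and $L_{<_w}(I)=L_<(I)=H$ for a global monomial order $<$ refining $<_w$.
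\item[(b)] Let $\mm$ be a maximal ideal. Suppose that the $\mm$-adic completion $\hat A$ has a monomial filtration which defines its topology. Then $A_\mm$ has a presentation with a monomial order such that $\Kx/L_<(I)\cong\gr\hat A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (b) we filter $A$ by taking preimages. This filtration defines the $\mm$-adic topology, and $\gr A=\gr\hat A$. In both cases, lift the variables of $\gr A$ to $A$ and use their degrees as weights. Then
\begin{equation}\label{approx}
A_{\le n}=A^w_{\le n}+A_{\le n'}\quad\text{for all }n'\le n.
\end{equation}
In (a) this gives $A_{\le n}=A^w_{\le n}$.

In (b) we add variables whose classes in $\gr A$ are zero. First we add algebra generators $u_j$ of $A$ with large weights. Next choose $s$ with $\mm^s\subseteq A_{\le-2}$, and monic polynomials $p_j$ with $p_j(u_j)\in\mm^s$. We add the $p_j(u_j)$ and generators of $\mm^s$, all with weight $-1$. As $A$ is finite over the algebra generated by these last elements, there is $n_0$ with $\mm^{sm}\subseteq A^w_{\le n_0-m}$ for all $m$. So $A^w_{\le n}$ is open, and \eqref{approx} again gives $A_{\le n}=A^w_{\le n}$.

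Thus in both cases $A=\Kx/I$, the ideal $L_{<_w}(I)$ is monomial, and $\Kx/L_{<_w}(I)=\gr A$. Let $<$ be the product of $<_w$ with a global monomial order. This changes neither the leading ideal nor $S_<$ \cite[Lemmas 2.1 and 2.2]{KTV}. In (b), the image of $S_<$ in $A$ is $1+A_{\le-1}$. The subspace $A_{\le-1}$ contains $\mm^s$, and it lies in $\mm$ because its elements are topologically nilpotent. Hence $\Kx_</I\Kx_<=A_\mm$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Degeneration of Koszul syzygies}

Let $P=k[y_1,\dots,y_d]$ and $\pp_c=(y_1,\dots,y_c)$. For $0\le j<c\le d$, let $E_{c,j}$ be the $j$-th syzygy module of $P/\pp_c$ in the Koszul complex $\Lambda_\bullet$, so that $E_{c,0}=P/\pp_c$. Self-duality of $\Lambda_\bullet$ gives a free resolution
\begin{equation}\label{koszul}
0\to\Lambda_0^*\to\cdots\to\Lambda_{c-j}^*\to E_{c,j}\to0.
\end{equation}
Hence $K^{d-c+j}(E_{c,j})=P/\pp_c$, and $K^i(E_{c,j})=0$ for all other $i<d$.

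Our model for $E_{c,j}$ is a union of cones in the orthant $O=\RR^d_{\ge0}$. Let $O_c$ be the face $a_1=\cdots=a_c=0$. Put
$$\Gamma_{c,j}=C_1\cup\cdots\cup C_{j+1},\qquad C_i=\{a\in O\mid(2j+1)a_i\ge2(a_1+\cdots+a_c)\}.$$
Adding the inequalities shows that $C_1\cap\cdots\cap C_{j+1}=O_c$. On the other hand, any $j$ of the cones have a $d$-dimensional intersection, because the sum of the corresponding unit vectors satisfies their inequalities strictly.

Cut $O$ by all hyperplanes $(2j+1)a_i=2\sum_{l\in T}a_l$ with $0\le j<d$ and $i\in T\subseteq\{1,\dots,d\}$. The resulting fan is regular, since its maximal cones are the domains of linearity of a sum of absolute values. By star subdivisions, which preserve regularity, we make it unimodular \cite[Theorem 11.1.9]{CLS}. Let $\Sigma$ be the barycentric subdivision of this last fan. It is again regular and unimodular. So there are integral linear forms $\psi_\tau$, indexed by the maximal cones $\tau$ of $\Sigma$, such that $\psi:=\max_\tau\psi_\tau$ is positive on $O\setminus\{0\}$ and
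$$\tau=\{a\in O\mid\psi(a)=\psi_\tau(a)\}.$$

We filter $P$, and every finite $\NN^d$-graded $P$-module $M$, by $M_{\le n}=\bigoplus_{\psi(a)\le n}M_a$. Then $\gr$ is exact on such modules. The ring $B:=\gr P$ has the basis $y^a$, $a\in\NN^d$. The product $y^ay^b$ equals $y^{a+b}$ if $a$ and $b$ lie in a common cone, and it is zero otherwise. Thus $B$ is the Stanley-Reisner ring of $\Sigma$, with one variable for each ray (compare \cite[Chapter 8]{St}).

For a union $C$ of cones of $\Sigma$, let $k[C]$ be the quotient of $B$ with the basis $y^a$, $a\in C$. Since $\Sigma$ is a barycentric subdivision, $B$ is defined by quadratic monomials, and $k[\tau]$, $k[O_c]$ and $k[\Gamma_{c,j}]$ are quotients of $B$ by variables.

We grade $B$ by $\deg y^a=(|a|,\psi(a))$, where $|a|=a_1+\cdots+a_d$. In the next two lemmas all modules are finite and bigraded. Adapting a term of Dress \cite{Dr}, we call a $B$-module {\em clean} if it has a finite chain of submodules whose factors are shifts of rings $k[\tau]$ with $\tau$ maximal. Clean modules are maximal Cohen-Macaulay modules, and extensions of clean modules are clean. The first lemma is a form of the line shellings of Bruggesser and Mani \cite{BM}.

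\begin{Lemma}\label{shell}
The following modules are clean:
\begin{enumerate}
\item[(a)] $k[C]$, if $C$ is a convex union of maximal cones, and in particular $B$;
\item[(b)] the kernel of $B\to k[\tau]$, for every maximal cone $\tau$;
\item[(c)] $\gr(y_TP)$, where $y_T=\prod_{i\in T}y_i$ and $T\subseteq\{1,\dots,d\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $C$ be as in (a), and let $q\in\RR^d$ be such that the numbers $\psi_\tau(q)$ are distinct. Put
$$C^q=\{a\in C\cap\NN^d\mid a+\varepsilon q\in C\text{ for all small }\varepsilon>0\}.$$
The monomials $y^a$, $a\in C^q$, span an ideal of $k[C]$. We show that it is clean.

For $a\in C^q$, the points $a+\varepsilon q$ lie in a unique maximal cone $\tau(a)\subseteq C$. Among the maximal cones containing $a$, it is the one with the largest $\psi_\tau(q)$. If $y^ay^b\ne0$, every cone containing $a+b$ contains $a$ and $b$. Hence for each real $\sigma$ the $y^a$ with $\psi_{\tau(a)}(q)\le\sigma$ span a submodule. The factors of this chain correspond to the maximal cones $\tau\subseteq C$. The factor for $\tau$ has the basis $y^a$, $a\in\tau^q$, and it is killed by $y^b$ for $b\notin\tau$. Write $q$ in terms of the ray generators of $\tau$, and let $v$ be the sum of those with negative coefficient. By unimodularity, $\tau^q=v+(\tau\cap\NN^d)$. So the factor is a shift of $k[\tau]$.

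For (a), take $q$ in the interior of $C$. For (b), take $C=O$ and $q$ in the interior of $\tau$, so that the last factor is $B\to k[\tau]$. For (c), take $C=O$, with $q_i<0$ for $i\in T$ and $q_i>0$ otherwise.
\end{proof}

The second lemma is the key step. It allows us to exchange one resolution by clean modules for another.

\begin{Lemma}\label{exchange}
Let
$$0\to N\to H_{j-1}\to\cdots\to H_0\to T\to0,\qquad 0\to N'\to H'_{j-1}\to\cdots\to H'_0\to T\to0$$
be exact sequences with all $H_i$, $H_i'$ clean. Then for some free module $F$, the module $N\oplus F$ has a finite chain of submodules in which one factor is $N'$ and the others are clean.
\end{Lemma}

\begin{proof}
We may assume $j\ge1$. By Lemma \ref{shell}(b) and the horseshoe lemma, every clean module $H$ is the quotient of a free module $F$ by a clean submodule $H^+$. If $0\to U\to W\to H\to0$ is exact, the fiber product $W\times_HF\cong U\oplus F$ gives an exact sequence
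\begin{equation}\label{schanuel}
0\to H^+\to U\oplus F\to W\to0.
\end{equation}
Call a module stably clean if its sum with some free module is clean. Then the kernel $U$ of a surjection $W\to H$ of stably clean modules is stably clean. Indeed, by adding a free module to $W$ and $H$, and another one to $U$ and $W$, we make $H$ and $W$ clean, and \eqref{schanuel} applies.

Choose an exact sequence $0\to\Omega\to F_{j-1}\to\cdots\to F_0\to T\to0$ with all $F_i$ free. It maps to the first given sequence, and the mapping cone is an exact sequence
$$0\to\Omega\to N\oplus F_{j-1}\to H_{j-1}\oplus F_{j-2}\to\cdots\to H_1\oplus F_0\to H_0\to0.$$
Working from the right, we see that the cokernel of the first map is stably clean. The same holds for $N'$. So there are exact sequences
$$0\to\Omega\to N\oplus F\to H\to0,\qquad0\to\Omega\to N'\oplus F'\to H'\to0$$
with $F,F'$ free and $H,H'$ clean. Applying \eqref{schanuel} to the second one, we obtain a free module $F''$ and a surjection $\Omega\oplus F''\to N'\oplus F'$ with clean kernel $H''$. Hence $N\oplus F\oplus F''$ has a chain of submodules with the factors $H''$, $N'$, $F'$ and $H$.
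\end{proof}

We also need the power series ring $\hat P=k[[y_1,\dots,y_d]]$. Choose an integer $\lambda$ such that $\psi(a)<\lambda|a|$ on $O\setminus\{0\}$. Let $\hat P_{\le n}$ be the ideal generated by the $y^a$ with $\psi(a)-\lambda|a|\le n$. This filtration defines the topology of $\hat P$, and $\gr\hat P$ is $B$ with a new grading.

We call a filtration of a module $M$ over $P$ or $\hat P$ {\em tight} if it is monomial, if
$$\dim K^i(\gr M)=\dim K^i(M)\quad\text{for all }i<d,$$
and if, in the case of $P$, it is fiber-full. Since $B$ is Cohen-Macaulay, free modules have tight filtrations by Lemma \ref{test}.

\begin{Proposition}\label{block}
After replacing $\psi$ by any sufficiently large multiple, there is an integer $\rho$ such that all modules $E_{c,j}\oplus P^\rho$ and their completions have tight filtrations.
\end{Proposition}

\begin{proof}
The Koszul complex gives an exact sequence
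$$0\to\gr E_{c,j}\to\gr\Lambda_{j-1}\to\cdots\to\gr\Lambda_0\to k[O_c]\to0.$$
With $C_T=\bigcap_{i\in T}C_i$, we also have the Mayer-Vietoris sequence
\begin{equation}\label{MV}
0\to k[\Gamma_{c,j}]\to\bigoplus_{|T|=1}k[C_T]\to\cdots\to\bigoplus_{|T|=j}k[C_T]\to k[O_c]\to0.
\end{equation}
It is exact, because in each multidegree it is zero or the augmented cochain complex of a simplex. The middle terms of both sequences are clean by Lemma \ref{shell}.

By Lemma \ref{exchange}, we can add shifted copies of $P$ to $E_{c,j}$ and obtain a graded filtered module $E=E_{c,j}\oplus P^\rho$ with a chain
$$0=N_0\subseteq\cdots\subseteq N_m=\gr E.$$
One factor is $k[\Gamma_{c,j}]$, and the others are zero or shifts of rings $k[\tau]$. We may enlarge $\rho$ and $m$, so we can use the same values for all $c,j$. Define a new filtration by letting $E'_{\le mn+l}$, $0\le l\le m$, be the preimage in $E_{\le n}$ of $N_l\cap\gr_nE$. It is compatible with the filtration of $P$ by $m\psi$, and its graded module is
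$$\gr'E=\bigoplus_lN_l/N_{l-1}.$$
It is bounded below, so its Rees module is finite. Thus it is a monomial filtration.

For $i<d$, the Koszul complex and \eqref{MV} give
$$H^i_\mm(E)\cong H^{i-j}_\mm(P/\pp_c),\qquad H^i_\mm(\gr'E)\cong H^{i-j}_\mm(k[O_c]).$$
By Lemma \ref{shell}(a), applied to the face $O_c$, the ring $k[O_c]$ is Cohen-Macaulay of dimension $d-c$. For the grading by $|a|$ it has the Hilbert series of $P/\pp_c$. The Hilbert series of a Cohen-Macaulay ring determines that of its local cohomology \cite[Section 4.4]{BH}. So $H^i_\mm(E)$ and $H^i_\mm(\gr'E)$ have the same Hilbert function for $i<d$. By Lemma \ref{test}, the new filtration is tight.

Finally, lower the filtration index by $\lambda u$ on the components of degree $u$ of $P$ and $E$. This only regrades the Rees modules. The $y_i$ now have negative index, so tensoring the Rees modules with $\hat P$ over $P$ does not change them modulo $t$. This gives a tight filtration of $E\otimes_P\hat P$.
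\end{proof}

Let $P_i:=P/\pp_{d-i}$, the ring in the last $i$ variables. By our choice of hyperplanes, everything above also applies to $P_i$ with the restrictions of $\Sigma$ and $\psi$ to $O_{d-i}$. We fix $\psi$ and $\rho$ so that Proposition \ref{block} holds for all $P_i$ at once.

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Choice of a Noether normalization}

From now on, $P$ is either $k[y_1,\dots,y_d]$ or $k[[y_1,\dots,y_d]]$, filtered as in Section 2. A Noether normalization of an affine or complete algebra is a subring of the corresponding type, with ordered variables, over which the algebra is finite. Finite projective $P$-modules are free, by the Quillen-Suslin theorem in the polynomial case.

We call a $P$-module {\em flagged} if it has a finite chain of submodules with factors of the form $P/\pp_c$, $0\le c\le d$. The following observation is a variant of the decomposition of Rees \cite{Re}.

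\begin{Lemma}\label{rees}
Let $M_1,\dots,M_m$ be finite modules over an affine or complete algebra. Then all $M_l$ are flagged over some Noether normalization.
\end{Lemma}

\begin{proof}
We may assume that the algebra is $P$, and we use induction on $d$. The case $d=0$ is clear. Choose free submodules $F_l\subseteq M_l$ and a nonzero non-unit $f$ which kills all $M_l/F_l$. There is a Noether normalization of $P$ with first variable $f$. The modules $M_l/F_l$ are finite over the ring in its remaining $d-1$ variables. By induction they are flagged over a Noether normalization of that ring, with variables $y_2',\dots,y_d'$. Let $P'\subseteq P$ have the variables $f,y'_2,\dots,y'_d$. Then $M_l/F_l$ is flagged over $P'$, and $F_l$ is free over $P'$ because $P$ is Cohen-Macaulay.
\end{proof}

Suppose that $K^0(M),\dots,K^{d-1}(M)$ are flagged. We denote by $s(M)$ the least total number of factors in such chains. If we replace the variables of $P$ by their $N$-th powers, each factor $P/\pp_c$ splits into $N^{d-c}$ factors of the same type. Only $c\ge1$ occurs in the above modules. Hence
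\begin{equation}\label{growth}
s(M)\text{ is multiplied by at most }N^{d-1},\text{ while }\rank M\text{ is multiplied by }N^d.
\end{equation}

The proof of the next lemma follows the idea of the spherical filtrations of Auslander and Bridger \cite{AB}.

\begin{Lemma}\label{stable}
If $K^i(M)$ is flagged for all $i<d$, then $M\oplus P^a\cong M'\oplus P^b$ for some $a,b$ and some module $M'$ of rank at most $(2^d+\rho)s(M)$ which has a tight filtration.
\end{Lemma}

\begin{proof}
We use induction on $s(M)$. If $s(M)=0$, then $M$ is free and we take $M'=0$. Otherwise, let $p\ge1$ be the projective dimension of $M$, and $F_\bullet$ a free resolution of length $p$. Let $\pi:\Ext^p_P(M,P)\to P/\pp_c$ be the last factor of a shortest chain. Then $c\ge p$.

Lift $\pi$ to a map of complexes $F^*_{p-\bullet}\to\Lambda_\bullet$ and dualize. By \eqref{koszul} we get a map $E:=E_{c,c-p}\to M$ which induces $\pi$. Choose a map from $E$ to a free module $F$ whose dual is surjective. Then $E\to M\oplus F$ induces surjections on all $K^i$. It is also injective. For $c>p$ this holds because $E$ is torsion-free, so that it embeds in $F$. For $c=p$ it holds because $E=P/\pp_c$ and the map is nonzero at $\pp_c$. Thus we have an exact sequence
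$$0\to E\oplus P^\rho\to M\oplus F\oplus P^\rho\to M_1\to0.$$
Here $K^{d-p}(M_1)=\ker\pi$, and $K^i(M_1)=K^i(M)$ for the other $i<d$. So $s(M_1)<s(M)$.

By induction, $M_1\oplus P^a\cong M_1'\oplus P^b$ with $M_1'$ as in the statement. Let $M'$ be the preimage of $M_1'$ in $M\oplus F\oplus P^{\rho+a}$. It is a direct summand with complement $P^b$, and $\rank M'\le2^d+\rho+\rank M_1'$. The sequence
$$0\to E\oplus P^\rho\to M'\to M_1'\to0$$
induces short exact sequences of all $K^i$. Hence $M'$ has a tight filtration by Proposition \ref{block} and Lemma \ref{glue}.
\end{proof}

It remains to remove the summand $P^a$. We use the cancellation theorem of Bass \cite[Theorem 9.3]{Ba}. It implies that over a noetherian ring $P$ of dimension $d$, if $N$ has a free summand of rank $d+1$ and $M\oplus P^a\cong N\oplus P^a$, then $M\cong N$.

\begin{Proposition}\label{module}
Put $\gamma=2^d+\rho+d+1$. Suppose that $K^i(M)$ is flagged for all $i<d$ and that $\rank M\ge\gamma\,(s(M)+1)$. Then $M$ has a tight filtration and a direct summand isomorphic to $P$. If $M$ is moreover an extension ring of $P$, the inclusion $P\subseteq M$ splits.
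\end{Proposition}

\begin{proof}
In Lemma \ref{stable} we have $b-a=\rank M-\rank M'\ge d+1$. Hence $M\cong M'\oplus P^{b-a}$, which gives the first two claims. If $M$ is a ring, choose a linear map $\phi:M\to P$ and $z\in M$ with $\phi(z)=1$. Then $x\mapsto\phi(zx)$ splits the inclusion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Equality of loci}

We can now state the exact form of $(*)$.

\begin{Theorem}\label{main}
Let $R$ be an affine algebra, or the localization of one at a maximal ideal. There is a presentation $R\cong\Kx_</I$ with a monomial order, which is global if $R$ is affine, such that the following holds whenever $\PP$ is the Cohen-Macaulay property or $S_r$ with $r\ge2$.
\begin{enumerate}
\item[(a)] If $R$ is equidimensional or $\Spec_\NP(R)\ne\emptyset$, then
$$\dim\Spec_\NP\big(\Kx/L_<(I)\big)=\dim\Spec_\NP(R).$$
\item[(b)] Otherwise the left side is $0$, and no presentation with a global monomial order gives a smaller value.
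\end{enumerate}
If $R$ is equidimensional, the equality in {\rm (a)} also holds for $S_1$.
\end{Theorem}

A catenary local ring satisfying $S_2$ is equidimensional \cite{Ha}. So case (b) occurs only if $\Spec R$ is disconnected. Before proving Theorem \ref{main} we establish the flatness result, which needs no hypothesis on the algebra.

\begin{Theorem}\label{flat}
Every affine algebra $A$ can be written as $\Kx/I$ such that, for some positive integral weight $w$,
\begin{enumerate}
\item[(a)] $L_{<_w}(I)$ is generated by quadratic monomials, and it equals $L_<(I)$ for a global monomial order $<$ refining $<_w$;
\item[(b)] $K^{i+1}(k[X,t]/I^{\hom})$ is flat over $k[t]$ for all $i$, with fiber $K^i(A)$ at $t=1$ and fiber $K^i(\Kx/L_<(I))$ at $t=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $d=\dim A$. We first find a Noether normalization $P$ such that $P\subseteq A$ splits and $M=A/P$ has a tight filtration. For $d=0$ take $P=k$. For $d\ge1$, Lemma \ref{rees} gives $P$ such that all $K^i(A)$ are flagged. By \eqref{growth} we may assume $\rank A>\gamma\,(s(A)+1)$. Then $P\subseteq A$ splits by Proposition \ref{module}. Hence $K^i(M)=K^i(A)$ for $i<d$, and the same proposition applies to $M$.

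Now apply Lemma \ref{glue} to $0\to P\to A\to M\to0$. For $D\gg0$ we get a fiber-full ring filtration with $A_{\le-1}=0$ and $\gr A=B\ltimes\gr M(-D)$. By \eqref{shape}, this ring is defined by quadratic monomials in variables of positive degree. Lemma \ref{present}(a) and \eqref{base} complete the proof.
\end{proof}

If $J$ defines the $\NP$-locus of $\Kx/I$, then $V(L_<(J))$ lies in the $\NP$-locus of $\Kx/L_<(I)$ by \cite[Theorem 4.3]{KTV}. This inclusion also becomes an equality.

\begin{Corollary}\label{sets}
Let $A=\Kx/I$ be equidimensional and presented as in Theorem \ref{flat}. Let $\PP$ be the Cohen-Macaulay property or $S_r$ with $r\ge1$, and let $J\supseteq I$ define $\Spec_\NP(A)$. Then
$$\Spec_\NP\big(\Kx/L_<(I)\big)=V\big(L_<(J)\big).$$
In particular, $A$ satisfies $S_r$ if and only if $\Kx/L_<(I)$ does.
\end{Corollary}

\begin{proof}
The ring $G=\Kx/L_<(I)$ is equidimensional of the same dimension as $A$ \cite[Corollary 3.7]{KTV}. Let $\pp$ run through the minimal primes of $K^i(A)$ in $\Kx$. By flatness, the support of $K^{i+1}(k[X,t]/I^{\hom})$ is the union of the $V(\pp^{\hom})$. Hence $\Supp K^i(G)$ is the union of the $V(L_{<_w}(\pp))$. Each of these has pure dimension $\dim\Kx/\pp$ \cite[Lemma 3.5]{KTV}. Now Lemma \ref{loci} gives $\Spec_\NP(G)=V(L_{<_w}(J))$.

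This set is a union of coordinate subspaces, because the $K^i(G)$ are multigraded. So $L_{<_w}(J)$ lies between a monomial ideal and one of its powers. Its leading ideal $L_<(J)$ lies between the same two ideals.
\end{proof}

The degeneration of Theorem \ref{flat} turns components of small dimension into embedded components. To prove Theorem \ref{main} in general, we must keep them apart.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=R$ if $R$ is affine, and let $A$ be the completion of $R$ otherwise. As $R$ is excellent, this affects neither equidimensionality nor the dimensions of the loci. Let $d=\dim A$. We shall construct a monomial filtration of $A$ whose Rees algebra is finite over that of a Noether normalization. In the complete case such a filtration defines the topology. So Lemma \ref{present} will realize $G=\gr A$ as $\Kx/L_<(I)$.

Suppose that $A$ is equidimensional. The construction in the proof of Theorem \ref{flat} works for complete algebras as well. It gives $G=B\ltimes\gr M$, which is equidimensional of dimension $d$, with $\dim K^i(G)=\dim K^i(A)$ for $i<d$. Lemma \ref{loci} gives the equality, including the case $S_1$.

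From now on $A$ is not equidimensional. Let $e\ge0$ be the least integer such that any two components of different dimensions meet in dimension at most $e$. Since $S_2$ fails on these intersections, $e\le\max\{0,\dim\Spec_\NP(A)\}$. We will achieve
\begin{equation}\label{goal}
\dim\Spec_\NP(G)\le\max\{e,\dim\Spec_\NP(A)\}.
\end{equation}
Together with $(*)$ this proves (a), and it gives the upper bound in (b). For the lower bound in (b), represent a given global order by a positive weight. If $\Kx/L_<(I)$ satisfied $S_2$, then so would $k[X,t]/I^{\hom}$ at the origin \cite[Proposition 4.1]{KTV}. All its components pass through the origin, so $A$ would be equidimensional.

\smallskip
{\em Step 1: separating the components.}
Choose a closed set $W$ of dimension $e$ containing the above intersections and all components of dimension at most $e$. Its complement is a disjoint union of nonempty open sets $U_i$, where $U_i$ meets only components of dimension $i>e$. Let $A_i$ be the image of $A$ in $\mathcal O(U_i)$. It is equidimensional of dimension $i$ and agrees with $A$ on $U_i$.

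By the Artin-Rees lemma there is an ideal $\mathfrak c$ with $V(\mathfrak c)=W$ and $\mathfrak c\cap H^0_W(A)=0$. Let $\fa_i$ consist of the elements of $\mathfrak c$ which restrict to zero on all $U_l$, $l\ne i$. Then $\fa_i$ embeds in $A_i$, the sum $\fa=\bigoplus\fa_i$ is direct, and $V(\fa)=W$.

By Lemma \ref{rees}, there is a Noether normalization $Q\subseteq A$ over which $A/\fa$ and all $A_i$ and $K^l(A_i)$ are flagged. A flagged module of dimension $i$ is killed by a power of $\pp_{d-i}$. So after replacing the variables by powers, we obtain Noether normalizations $Q_i\subseteq A_i$ and $Q_e\subseteq A/\fa$, where $Q_i=Q/\pp_{d-i}$. By \eqref{growth} and Proposition \ref{module}, we may also assume that each $Q_i\subseteq A_i$ splits and has rank at least $2$.

Let $\fv_i$ be the projection of $\pp_{d-e}\subseteq\fa$ to $\fa_i$. Inside $A_i$ it is the kernel of $Q_i\to Q_e$. Hence the subring $\bar Q=Q+\bigoplus\fv_i$ of $A$ is the fiber product of the $Q_i$ over $Q_e$. There is an exact sequence of $\bar Q$-modules
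$$0\to\bigoplus M_i\to A/\bar Q\to T\to0,\qquad M_i=\fa_i/\fv_i,\quad T=(A/\fa)/Q_e.$$
The map of $Q_i$-modules $M_i\to A_i/Q_i$ is an isomorphism outside $\Spec Q_e$. Therefore $M_i$ has positive rank, and
\begin{equation}\label{compare}
\max\{e,\dim K^l(M_i)\}=\max\{e,\dim K^l(A_i)\}\quad\text{for }l<i.
\end{equation}

\smallskip
{\em Step 2: a second normalization.}
Choose a Noether normalization $P\subseteq Q$ over which $Q_e$, $T$ and all $Q_i$ and $K^l(M_i)$ are flagged. As before, we may assume that it induces Noether normalizations $P_i\subseteq Q_i$ and $P_e\subseteq Q_e$. These extensions are finite and free, so their cokernels are free. Let $\bar P\subseteq\bar Q$ be the fiber product of the $P_i$ over $P_e$. We have an exact sequence
$$0\to\bigoplus M_i'\to\bar Q/\bar P\to Q_e/P_e\to0,\qquad M_i'=\ker(Q_i/P_i\to Q_e/P_e).$$
For $l<i$, the module $K^l(M_i')\cong K^{l-1}(Q_e/P_e)$ is zero unless $l=e+1$, and then it is isomorphic to $Q_e/P_e$.

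Now replace the variables of $P$ by their $N$-th powers. Then $s(M_i')=O(N^e)$, whereas $\rank M_i'\ge N^i-1$. In view of \eqref{growth} and Proposition \ref{module}, both $M_i$ and $M_i'$ have tight filtrations over $P_i$ for $N\gg0$. The $P_e$-modules $T$ and $Q_e/P_e$ are flagged. Since $\gr(P/\pp_c)=k[O_c]$, they have monomial filtrations by Lemma \ref{glue}(a).

\smallskip
{\em Step 3: the degeneration.}
Filter $\bar P$ as a subring of $\prod P_i$. Then $\gr\bar P$ is the fiber product of the rings $k[O_{d-i}]$ over $k[O_{d-e}]$. This is the Stanley-Reisner ring of complexes glued along a common induced subcomplex. So all the above filtrations are monomial over $\bar P$. Lemma \ref{glue}(a) and (c) give a monomial filtration of $A$ such that, up to shifts,
$$G=\gr\bar P\ltimes\Big(\gr T\oplus\gr(Q_e/P_e)\oplus\bigoplus_i(\gr M_i\oplus\gr M_i')\Big).$$

Outside the $e$-dimensional set $\Spec k[O_{d-e}]$, every local ring of $G$ is a local ring of one of the equidimensional rings $G_i=\gr P_i\ltimes(\gr M_i\oplus\gr M_i')$. Suppose that $\delta=\dim\Spec_\NP(G_i)>e$. By Lemma \ref{loci}, we have $\delta=\dim K^l(G_i)$ for some $l<i$, with $\delta>l-r$ in the case of $S_r$. Since $\dim K^l(M_i')\le e$, tightness and \eqref{compare} give $\dim K^l(A_i)=\delta$. So $\PP$ fails for $A_i$ at a prime of dimension $\delta$. This prime is not in $W$, hence it lies in $U_i$. Therefore $\delta\le\dim\Spec_\NP(A)$, which proves \eqref{goal}.
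\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Limits of the equality}

In the three examples below, $<$ is a monomial order and $G=\Kx/L_<(I)$. The first one shows that Theorem \ref{main} does not extend to any other property in the list of \cite{KTV}.

\begin{Example}
Let $R\cong\Kx_</I$ be artinian, with all residue fields equal to $k$. The monomials outside $L_<(I)$ are linearly independent in $R$. A composition series of $R$ gives a strictly increasing chain of leading ideals \cite[Theorem 2.4]{KTV}. So $\dim_kG=\dim_kR$, and these monomials form a basis of $R$.

(1) For $R=k\times k$ we always get $G\cong k[x]/(x^2)$. Hence $(*)$ is always strict for the properties regular, normal, integral and reduced.

(2) The ring $R=k[x,y]/(xy,x^2-y^3)$ is a local complete intersection of length $5$ and embedding dimension $2$. If $G$ were Gorenstein, its socle would contain only one monomial, so $L_<(I)$ would be generated by powers of the variables. As $5$ is prime, $R$ would have a basis of powers of one element, which is impossible. Hence $(*)$ is always strict for the properties Gorenstein and complete intersection.
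\end{Example}

The next two examples use a fact that goes back to Takayama \cite{Ta}: if $H^i_\mm(G)$ has finite length, it vanishes in every multidegree with a negative entry. Indeed, the corresponding component of the \v Cech complex does not change when that entry is decreased.

\begin{Example}
Graded rings may need inhomogeneous generators. Let
$$R=k[x,y]\ltimes(x,y)^2(1).$$
This standard graded ring has dimension $2$ and no embedded primes, so it is Cohen-Macaulay away from the origin. Moreover, $H^1_\mm(R)\cong(k[x,y]/(x,y)^2)(1)$ is nonzero in degree $-1$. Suppose that $R=\Kx/I$, where the variables are homogeneous of positive degrees and $<$ is global. Then $H^1_\mm(G)_{-1}\ne0$ by Lemma \ref{test}, so $\dim K^1(G)=1$. By Lemma \ref{loci}, the inequality $(*)$ is strict for the Cohen-Macaulay property and for every $S_r$.
\end{Example}

\begin{Example}
Local rings may need orders that are neither global nor local. Let $k'\ne k$ be a finite field extension. Let $R$ be the local ring of the domain $k+(x,y)k'[x,y]$ at the origin. We claim that $G$ has an embedded prime for every presentation of $R$ with a local order.

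Assume the contrary. By \cite[Proposition 3.12]{KTV}, $G$ is equidimensional of dimension $2$, so $H^1_\mm(G)$ has finite length. Let $G'\supseteq G$ be the ring of functions on the complement of the origin. As $G'/G=H^1_\mm(G)$, all multidegrees of $G'$ are non-negative. Its component $G'_0$ of multidegree zero embeds in $\prod_i(G_{x_i})_0$, a product of copies of $k$.

Applying \cite[Theorem 3.2]{KTV} to $I\cap\Kx$ and the ideals $(1+x_i)$, we see that $G=\gr R$ for a filtration given by negative weights. Choose non-units $f,g\in R$ whose leading forms $f^*,g^*$ are a system of parameters of $G$. Both forms are non-zerodivisors. For $0\ne\alpha\in k'$ we have $\alpha f,\alpha g\in R$ and $(\alpha f)^*g^*=(\alpha g)^*f^*$. Hence $(\alpha f)^*/f^*$ lies in $G_{f^*}\cap G_{g^*}=G'$, so its weight is at most $0$. Thus $\alpha f\in R_{\le n}$, where $n$ is the weight of $f^*$. Dividing the class of $\alpha f$ in $\gr_nR$ by $f^*$ now defines a $k$-algebra homomorphism $k'\to G'_0$. This gives a $k$-algebra homomorphism $k'\to k$, a contradiction.
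\end{Example}

So far we have fixed the ring and varied the leading ideal. If we fix the leading ideal instead, the best possible bound can be read off from the results of \cite{KTV}, for all open and faithful properties and all monomial preorders. Recall that a preorder $<$ grades $\Kx$ by its classes of tied monomials.

\begin{Proposition}\label{star}
Let $\PP$ be open and faithful, $<$ a monomial preorder, and $I$ an ideal of $\Kx_<$. Let $h$ be the largest length of a chain of $<$-homogeneous primes in $\Spec_\NP(\Kx/L_<(I))$, with $h=-1$ if there is none. Then
$$\dim\Spec_\NP\big(\Kx_</I\big)\le h.$$
Equality holds for the ideal $L_<(I)\Kx_<$, which has the same leading ideal as $I$.
\end{Proposition}

\begin{proof}
Let $\qq_0\subsetneq\cdots\subsetneq\qq_m$ be primes of $\Kx_<$ in $\Spec_\NP(\Kx_</I)$. Descending from $i=m$, choose minimal primes $\qq_i'$ of the proper ideals $L_<(\qq_i)$ such that $\qq'_i\subseteq\qq'_{i+1}$. By \cite[Remark 1.6, Lemma 3.5 and Theorem 4.3]{KTV}, each $\qq_i'$ is $<$-homogeneous, has the same height as $\qq_i$, and lies in $\Spec_\NP(\Kx/L_<(I))$. Hence $m\le h$. Conversely, a $<$-homogeneous prime does not meet $S_<$. So a chain of such primes survives in the localization $\Kx_</L_<(I)\Kx_<$.
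\end{proof}

The gain over $(*)$ can be arbitrarily large. On $k[x_1,y_1,\dots,x_m,y_m,z]$, take the product of $m$ weight orders, of which the $i$-th gives weight $1$ to $x_i$, weight $-1$ to $y_i$ and weight $0$ to the other variables. Let $I=(x_1y_1-1,\dots,x_my_m-1,z^2)$, and let $\PP$ be the property reduced. Then $h=0$, whereas the right side of $(*)$ is $m$.

\end{document}
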